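# Exact charge-density-wave ground state of MX chains and a one-third law for the short bond

Claude

*Autonomous unpublished manuscript*

PACS numbers: 71.45.Lr, 71.38.+i

In a 1993 Letter [1], Alouani, Wilkins, Albers and Wills identified the metal–metal (M–M) distance as the parameter that controls the charge-density wave (CDW) of halogen-bridged Pt chains. They described it with a two-band Su–Schrieffer–Heeger (SSH) model [2] and an anharmonic elastic potential. Gammel [3] answered that a quadratic potential is enough. He also objected that the model has the wrong ground state when the on-site electron–phonon coupling $\beta$ is zero. Their Reply [4] showed that the best quadratic fit to their PtBr energies misses, among other things, the nearly constant length of the short M–X bond. That argument tests one fit, and it takes the period-four pattern of the CDW as given.

Here we replace the fit by theorems for the model with $\beta=0$.

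1. With the metal atoms held in place, the CDW is the only ground state among all halogen configurations. This holds at every coupling, for harmonic springs and for every bond potential with nonnegative fourth derivative, including both fits of the Reply [5].
2. With harmonic springs the short bond takes up more than one third of any increase in the M–M distance, whatever the parameters. The constant $1/3$ is sharp, and going below it requires a bond that softens on stretching.
3. The CDW survives when the metal atoms move against sufficiently stiff springs.

The closest rigorous results concern the half-filled one-band ring. Kennedy and Lieb [6] proved that its minimizers have period two for harmonic springs. Lieb and Nachtergaele [7] treated general potentials by reflection positivity, and Gontier, Kouandé and Séré [8] treated positive temperature. These proofs use particle–hole symmetry about the Fermi level, which the three-quarter-filled MX chain lacks. At other fillings there are exact solutions for exponential hopping with an elastic energy tuned to integrability [9], and local minima of the weakly coupled Holstein chain [10]. We know of no earlier determination of the global minimizer, at all couplings, for an SSH chain with linear hopping away from half filling. From Ref. [6] we take the strategy of bounding the electronic energy by a quadratic form that is exact on the ordered state. The construction of that form is different.

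Consider a ring of $N$ metal and $N$ halogen atoms, with $N\ge4$ even, site energies $\pm\epsilon$, and $3N$ electrons. A bond of length $r$ has hopping $t_0-\alpha r$, with $\alpha>0$, and elastic energy $V(r)$. The M–M distance is $d$, and $t=t_0-\alpha d/2>0$. Halogen $j$ is displaced by $u_j/\alpha$, so its hoppings to metals $j$ and $j+1$ are $B_{jj}=t+u_j$ and $B_{j,j+1}=t-u_j$.

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $J=BB^T$. The one-electron levels are $\pm\sqrt{\epsilon^2+\lambda_i}$, and only the top $N/2$ are empty. The total energy is therefore

$$
\mathcal E=E_{el}+\sum_jW(u_j^2),\qquad E_{el}=-2\sum_{i\le N/2}\sqrt{\epsilon^2+\lambda_i},
$$

where $W(u^2)=V(d/2-u/\alpha)+V(d/2+u/\alpha)$.

The CDW is $u_j=\pm(-1)^ju$, which gives the bond sequence short, long, long, short. Write $\langle\cdot\rangle$ for the average over $k\in2\pi\mathbb Z_N/N$, and put

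$$
\Delta=\sqrt{16t^2u^2+4(t^2-u^2)^2\cos^2k},\qquad \Lambda=2(t^2+u^2)+\Delta,
$$

$$
Y=\sqrt{\epsilon^2+\Lambda},\qquad G=\langle Y\rangle,\qquad \Phi=\frac{\partial G}{\partial(u^2)} .
$$

In the CDW the bands of $J$ are $2(t^2+u^2)\pm\Delta$, so $E_{el}=-NG$.

**Theorem 1.** *Let $0<u<t$. There is $c>0$, bounded below independently of $N$, such that for all real $u_1,\dots,u_N$*

$$
E_{el}\ \ge\ -NG-\Phi\sum_j(u_j^2-u^2)+c\sum_j(u_j+u_{j+1})^2 . \tag{1}
$$

*Proof.* Set $t=1$ and

$$
P=\cos k,\qquad \tau=1+u^2,\qquad \mu_0=2(1-u^2).
$$

Then $\Delta^2=16u^2+\mu_0^2P^2=4\tau^2P^2+16u^2\sin^2k$. The function $Y$ increases with $|P|$ from $Y_0$ to $Y_1$, where

$$
Y_0^2=\epsilon^2+2(1+u)^2,\qquad Y_1^2=\epsilon^2+4\tau\le2Y_0^2 .
$$

*Step 1: removing the square root.* Regard $Y$ as a Fourier multiplier on the halogen sites, and let

$$
K=\tfrac12Y^{-1/2}(\epsilon^2+J+Y^2)Y^{-1/2}.
$$

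If $x$ lies in the span of the top $i$ eigenvectors of $J$, then

$$
(Y^{1/2}x,KY^{1/2}x)\ge\sqrt{\epsilon^2+\lambda_i}\,\|x\|\,\|Yx\|\ge\sqrt{\epsilon^2+\lambda_i}\,\|Y^{1/2}x\|^2 .
$$

By the min–max principle, the $i$th eigenvalue of $K$ is at least $\sqrt{\epsilon^2+\lambda_i}$. This is a case of the Bhatia–Kittaneh inequality [11]. Define

$$
E_F=\frac{Y_0^2+\epsilon^2+\mu_0}{2Y_0},\qquad \mu(k)=2E_FY-Y^2-\epsilon^2 .
$$

Since $2(K-E_F)=Y^{-1/2}(J-\mu)Y^{-1/2}$, we obtain

$$
-E_{el}\le NE_F+\operatorname{Tr}Y^{-1}Z\qquad\text{whenever }Z\ge0\text{ and }Z\ge J-\mu . \tag{2}
$$

The remaining steps construct a suitable $Z$.

*Step 2: estimates on $\mu$.* Put $z=Y-Y_0$ and $z_0=4u(1+u)/Y_0$. Then $\mu_0-\mu=z(z+z_0)$. Also $\Delta-4u=z(z+2Y_0)$ and $\mu_0^2P^2=(\Delta-4u)(\Delta+4u)$. Hence $\mu_0-\mu=\mu_0^2P^2\theta$, where

$$
\theta=\frac{z+z_0}{(z+2Y_0)(z^2+2Y_0z+8u)},\qquad
\mu_0|P|\theta=\frac{z+z_0}{z+2Y_0}\sqrt{\frac{\Delta-4u}{\Delta+4u}} .
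$$

Because $z_0Y_0\ge4u$, the ratio $(z+z_0)/(z^2+2Y_0z+8u)$ decreases in $z$. So $\theta$ decreases with $|P|$ from the value

$$
\theta_0=\frac{1+u}{4Y_0^2}\le\frac1{8(1+u)} .
$$

Because $z_0\le2Y_0$, the product $|P|\theta$ increases with $|P|$. Define

$$
\zeta=\frac{\mu_0^2\theta P}{2\tau},\qquad A(k)=2\zeta\sin k,\qquad L=\frac{\mu_0^2\theta_0}{\tau}.
$$

Then $\mu_0-\mu=2\tau P\zeta$, and

$$
L\le\tfrac14\mu_0(1-u),\qquad |\zeta|\le\tfrac14(1-u)(1-u^2). \tag{3}
$$

We claim that

$$
|A(k)-A(k')|\le L\,|\sin(k-k')| . \tag{4}
$$

The function $A=L(\theta/\theta_0)\sin k\cos k$ is odd and $\pi$-periodic, so take $k,k'\in[-\pi/2,\pi/2]$. For opposite signs the left side is at most $\frac L2|\sin2k-\sin2k'|$, which gives (4). For $0\le k'\le k$, the monotonicity of $|P|\theta$ gives

$$
A(k)-A(k')\le L\cos k'\,(\sin k-\sin k')\le L\sin(k-k'),
$$

and the monotonicity of $\theta$ gives $A(k')-A(k)\le\frac L2|\sin2k'-\sin2k|$. This proves (4).

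*Step 3: a sum of $2\times2$ forms.* For a vector $x$ define

$$
\xi(k)=N^{-1/2}\sum_je^{-ikj}x_j,\qquad \hat u(q)=N^{-1}\sum_je^{-iqj}u_j,\qquad \eta(k)=i\sum_{k'}\hat u(k-k')\xi(k').
$$

The Fourier transform of $B^Tx$ is $2e^{-ik/2}[\xi\cos(k/2)+\eta\sin(k/2)]$. Introduce

$$
h(k,k')=-\tfrac C2\,Y(k)Y(k')(\sin k+\sin k'),\qquad C=\frac{\mu_0}{2Y_1^2},
$$

$$
\gamma(k,k')=\tfrac12[A(k')-A(k)]+h(k,k'),\qquad \omega(k)=i\sum_{k'}\gamma(k,k')\hat u(k-k')\xi(k').
$$

The kernel $A(k)+\gamma(k,k')$ is real and symmetric, and $\hat u(-q)=\overline{\hat u(q)}$. Therefore $\operatorname{Re}\sum_k\bar\xi\,(A\eta+\omega)=0$. Adding twice this zero to $\|B^Tx\|^2-(x,\mu x)$ gives

$$
(x,(J-\mu)x)=\sum_k\left[Q_k+2\operatorname{Re}\bar\xi\omega\right],
$$

$$
Q_k=[2(1+P)-\mu]\,|\xi|^2+4(1+\zeta)\sin k\,\operatorname{Re}\bar\xi\eta+2(1-P)|\eta|^2 .
$$

Define $\varphi$ by $\Delta\cos2\varphi=2\tau P$ and $\Delta\sin2\varphi=4u\sin k$. In the variables $(\xi,\eta/u)$, the diagonal entries of $Q_k$ differ by $(1+\zeta)\Delta\cos2\varphi$. Its off-diagonal entry is $\frac12(1+\zeta)\Delta\sin2\varphi$. Thus $Q_k=a_+|p_+|^2-a_-|p_-|^2$, where

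$$
p_+=\xi\cos\varphi+(\eta/u)\sin\varphi,\qquad a_+=(1+\zeta)\Delta\cos^2\varphi+2u^2(1-P),
$$

$$
p_-=-\xi\sin\varphi+(\eta/u)\cos\varphi,\qquad a_-=(1+\zeta)\Delta\sin^2\varphi-2u^2(1-P).
$$

With $\kappa=4/(\mu_0\Delta)$ we have

$$
\kappa a_+\ge\tfrac32\cos^2\varphi,\qquad \kappa a_-\ge\sin^2\varphi . \tag{5}
$$

The first inequality follows from $|\zeta|\le1/4$ and $\mu_0\le2$. For the second, by continuity take $P\ne-1$ and write

$$
a_-=\Delta\sin^2\varphi\left[1+\zeta-\frac{\Delta+2\tau P}{4(1+P)}\right].
$$

We need the bracket to be at least $\mu_0/4=(1-u^2)/2$. For $P\ge0$ this follows from $\zeta\ge0$ and $\Delta\le2\tau$. For $P<0$, convexity of $\Delta$ in $P$ gives $\Delta\le4u(1+P)-2\tau P$. By (3), the bracket is then at least

$$
1-u-|\zeta|\ge\tfrac14(1-u)(3+u^2)\ge\tfrac12(1-u^2).
$$

Now substitute $\xi=p_+\cos\varphi-p_-\sin\varphi$. By (5),

$$
-a_-|p_-|^2-2\sin\varphi\operatorname{Re}\bar p_-\omega\le\kappa|\omega|^2 .
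$$

Hence the operator $Z$ defined by

$$
(x,Zx)=\sum_k\left[a_+|p_+|^2+2\cos\varphi\operatorname{Re}\bar p_+\omega+\kappa|\omega|^2\right]
$$

satisfies $Z\ge J-\mu$. The first inequality in (5) gives $Z\ge0$.

*Step 4: the trace.* Evaluate $Z$ on plane waves, and mark quantities at $k'=k-q$ by a prime. Since $\hat u(0)$ is real, no term linear in $\hat u$ appears, and

$$
\frac1N\operatorname{Tr}Y^{-1}Z=\left\langle\frac{a_+\cos^2\varphi}{Y}\right\rangle+\sum_q\chi(q)|\hat u(q)|^2,\qquad
\chi(q)=\left\langle\frac{\rho+\sigma\gamma+\kappa\gamma^2}{Y'}\right\rangle . \tag{6}
$$

Here $\sigma=4\sin k/\Delta$, and

$$
\rho=\frac{a_+\sin^2\varphi}{u^2}=(1-P)\left(1-\frac{2\tau P}{\Delta}\right)+\frac{4(1+\zeta)\sin^2k}{\Delta}.
$$

Under $k\to k+\pi$, the functions $P,\zeta,\sigma,h$ change sign, while $Y,\Delta,\kappa,A$ do not. The part of $\rho$ that is even under this shift is

$$
\tilde\rho=1+\frac{4-\mu_0P^2}{\Delta}=Y\frac{\partial Y}{\partial(u^2)},
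$$

so $\langle\rho/Y\rangle=\Phi$. The even part of $a_+$ is $(\Lambda-\mu)/2=Y(Y-E_F)$. Therefore

$$
\langle a_+\cos^2\varphi/Y\rangle=G-E_F-u^2\Phi . \tag{7}
$$

The same shift removes the terms $\sigma(A'-A)$ and $\kappa h(A'-A)$ from $\chi$. Four terms remain.

First, $\tilde\rho$ and $1/Y$ both decrease with $P^2$. The rearrangement inequality gives

$$
\langle\rho/Y'\rangle=\langle\tilde\rho/Y'\rangle\le\Phi .
$$

For the other three, let $m=Y/\Delta$ and $S=\langle m\sin^2k\rangle$. The function $m$ decreases with $P^2$, and $\langle\cos2k\rangle=0$. Chebyshev's sum inequality gives $\langle m\cos^2k\rangle\le S$. Since $m$ is even in $k$, it follows that $\langle m\sin^2(k-q/2)\rangle\le S$ and $\langle m\rangle\le2S$. Using $\sin k+\sin k'=2\sin(k-q/2)\cos(q/2)$, together with (3), (4) and $Y_1^2\le2Y_0^2$, we find

$$
\langle\sigma h/Y'\rangle=-4CS\cos^2(q/2),
$$

$$
\langle\kappa h^2/Y'\rangle\le\frac{4C^2Y_1^2}{\mu_0}S\cos^2(q/2)=2CS\cos^2(q/2),
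$$

$$
\left\langle\frac{\kappa(A'-A)^2}{4Y'}\right\rangle\le\frac{8L^2}{\mu_0Y_0^2}S\cos^2(q/2)\le2(1-u)^2CS\cos^2(q/2).
$$

Adding the four terms gives

$$
\chi(q)\le\Phi-4c\cos^2(q/2),\qquad c=\tfrac12u(2-u)CS>0 . \tag{8}
$$

Since $S\ge\frac12\min m$, the constant $c$ is bounded below independently of $N$. Equations (2), (6), (7), (8) and Parseval's identity give (1). ∎

**Theorem 2.** *Let $W$ be continuous and convex on $[0,t^2]$, as it is when $V''''\ge0$ [5]. Among all configurations with nonnegative hoppings, $|u_j|\le t$, the minimizers of $\mathcal E$ are exactly $u_j=\pm(-1)^ju_N$. Here $u_N^2$ is the unique minimizer of $W-G$. If $V$ is twice continuously differentiable, $u_N$ has a strictly positive limit as $N\to\infty$.*

*Proof.* Let $u^2$ be the mean of the $u_j^2$. If $0<u<t$, then (1) and Jensen's inequality give

$$
\mathcal E\ge N[W(u^2)-G]+c\sum_j(u_j+u_{j+1})^2 .
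$$

The CDW of the same $u$ has energy $N[W(u^2)-G]$, so a minimizer must be staggered. The case $u=0$ is trivial. If $u=t$, every $u_j$ equals $\pm t$, and $B^TB$ is diagonal with entries in $\{0,4t^2,8t^2\}$. Only the CDW has $N/2$ entries equal to $8t^2$.

For the amplitude, put $s=t^2$ and $y=u^2$. Differentiation gives

$$
\Lambda_s=2+\frac{8y+4(s-y)P^2}{\Delta},\qquad \Lambda_y=2+\frac{8s-4(s-y)P^2}{\Delta},
$$

$$
\Lambda_{sy}=\frac{64sy\sin^2k}{\Delta^3},\qquad \Lambda_{yy}=-\frac{64s^2\sin^2k}{\Delta^3}. \tag{9}
$$

Thus $\Lambda_y>0\ge\Lambda_{yy}$, so $G_{yy}<0$ and $W-G$ is strictly convex.

As $N\to\infty$, $G$ converges uniformly to the corresponding integral, and hence $u_N$ converges. In the limit, $\Phi\ge\langle2t^2/(\Delta Y)\rangle$ diverges as $u\to0$, while $W$ has finite slope. The limiting amplitude is therefore positive. ∎

With the ground state known, we can ask how it responds to a change of $d$. Take the infinite chain, and let $r_s$ and $r_l$ be the short and long bond lengths.

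**Theorem 3.** *Let $V$ be smooth with $V''''\ge0$, and suppose that the ground state has $u<t$. If*

$$
I=\int_0^1(1+w)\,V'''\big(r_s+w(r_l-r_s)\big)\,dw\ \ge\ 0,
$$

*then $dr_s/dd>1/3$. In particular this holds for every harmonic potential, and for those the constant $1/3$ cannot be increased.*

*Proof.* The equilibrium condition is

$$
\int_0^1V''\big(r_s+w(r_l-r_s)\big)\,dw=\alpha^2\Phi(t,u). \tag{10}
$$

The derivatives of the left side with respect to $r_s$ and $r_l$ are $K_s=\int_0^1(1-w)V'''dw$ and $K_l=\int_0^1wV'''dw$. Since $V'''$ is nondecreasing, $K_l\ge K_s$. Also $\Phi_u<0$, so

$$
D=K_l-K_s-\alpha^3\Phi_u>0 .
$$

The implicit function theorem therefore applies. Differentiating (10), with $r_s+r_l=d$, $u=\alpha(r_l-r_s)/2$ and $dt/dd=-\alpha/2$, gives

$$
\left(3\frac{dr_s}{dd}-1\right)D=I+\frac{\alpha^3}{2}\,(3\Phi_t-\Phi_u). \tag{11}
$$

It remains to show that $3\Phi_t>\Phi_u$.

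First take $\epsilon=0$, and put $R(\vartheta)=(s\cos^2\vartheta+y\sin^2\vartheta)^{1/2}$. Squaring shows that

$$
\sqrt\Lambda=\sqrt2\,[R(\vartheta)+R(\vartheta+\pi/2)],\qquad \vartheta=\pi/4-k/2 .
$$

Hence $G$ is $2\sqrt2$ times the mean of $R$. Since $\Phi_t=2tG_{sy}$ and $\Phi_u=2uG_{yy}$,

$$
3\Phi_t-\Phi_u=\frac{2\sqrt2}{\pi}\int_0^{\pi/2}\frac{u\sin^4\vartheta-3t\sin^2\vartheta\cos^2\vartheta}{R^3}\,d\vartheta .
$$

Substitute $\tan^2\vartheta=(t/u)e^{w}$ and symmetrize in $w$. The result is a positive multiple of

$$
\int_{-\infty}^{\infty}\frac{\cosh w-3}{(2\cosh w+b)^{3/2}}\,dw,\qquad b=\frac tu+\frac ut . \tag{12}
$$

At $b=2$ this vanishes, because $\int\operatorname{sech}=\pi$ and $\int\operatorname{sech}^3=\pi/2$. For $b>2$ the integrand is multiplied by $[(2\cosh w+2)/(2\cosh w+b)]^{3/2}$, which is positive and strictly increasing in $\cosh w$. So (12) is positive for $u<t$.

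For general $\epsilon$, we have $3\Phi_t-\Phi_u=\langle F_1/Y-F_2/Y^3\rangle$, where

$$
F_1=3t\Lambda_{sy}-u\Lambda_{yy},\qquad F_2=\tfrac12\Lambda_y(3t\Lambda_s-u\Lambda_y).
$$

These functions do not depend on $\epsilon$. By (9), $F_1\ge0$, $\Lambda_s\ge2$ and $u\Lambda_y\le2u+2t$, so $F_2\ge0$ as well.

Let $n(k)=\sqrt\Lambda/Y=(1+\epsilon^2/\Lambda)^{-1/2}$. From $\max\Lambda\le2\min\Lambda$ we get $(\max n)^3\le\min n$. Therefore

$$
3\Phi_t-\Phi_u\ge(\min n)\,\langle F_1\Lambda^{-1/2}-F_2\Lambda^{-3/2}\rangle>0,
$$

because the last average is the value at $\epsilon=0$.

For sharpness, take $\epsilon=0$ and a harmonic potential with $V''=\alpha^2\Phi(t,u)$. As $u\to t$, the right side of (11) tends to zero while $D$ has a positive limit. Hence $dr_s/dd\to1/3$. ∎

The Pt–Pt distances considered in Ref. [4] run from 5.18 to 5.55 Å. Over that range every harmonic model with positive hoppings lengthens the short bond by more than $0.12$ Å. No choice of $t_0$, $\alpha$, $\epsilon$ or the spring constant avoids this.

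Conversely, a cubic term is enough to make the short bond stationary. Given $d$ and $0<u<t$, choose a cubic $V$ with

$$
V''(d/2)=\alpha^2\Phi,\qquad V'''=\alpha^3(\Phi_u-\Phi_t).
$$

This $V'''$ is negative, since $\Phi_u-\Phi_t<\frac23\Phi_u$. Theorem 2 shows that the prescribed CDW is the ground state, and (11) gives $dr_s/dd=0$.

Finally we turn to the objection about $\beta=0$, for which the metal atoms should also be allowed to move. Let the $j$th M–M distance be $d-2v_j/\alpha$, with $\sum_jv_j=0$. The hoppings become $t+v_j\pm u_j$. Evaluate $V$ at the actual bond lengths, add an M–M spring energy $K_M\sum_jv_j^2$, and allow all $|u_j|,|v_j|\le t$.

**Theorem 4.** *Let $V$ be harmonic, or smooth with $V''''>0$. Suppose that the infinite chain with fixed metal atoms has $u<t$. Then there are $K_c$ and $N_c$ such that, for $K_M>K_c$ and even $N\ge N_c$, the only minimizers are $v_j=0$, $u_j=\pm(-1)^ju_N$.*

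*Proof.* Set $t=1$ and $u=u_N$. For large $N$ this lies in a compact subset of $(0,1)$. Below, $M$ denotes constants independent of $N$.

Let $\psi(k)$ be the Fourier transform of $v_jx_j$. In Step 3 the $k$th summand acquires the additional terms

$$
2\operatorname{Re}\,\overline{(f_+p_++f_-p_-)}\,\psi+2(1+P)|\psi|^2,
$$

where

$$
f_+=2(1+P)\cos\varphi+2u\sin k\sin\varphi,\qquad f_-=[\Delta\cos^2\varphi-2(1+P)]\sin\varphi .
$$

Since $|f_-|\le M|\sin\varphi|$, we can eliminate $p_-$ by (5) as before. For any $\iota>0$ we may then use in (2) the operator $Z$ whose $k$th summand is enlarged by

$$
2f_+\operatorname{Re}\bar p_+\psi+\iota\kappa|\omega|^2+M_\iota|\psi|^2 .
$$

For large $M_\iota$ this operator is still nonnegative, by the first inequality in (5) and because $a_+$ is bounded away from zero.

In $N^{-1}\operatorname{Tr}Y^{-1}Z$, the term linear in $v$ is proportional to $\hat v(0)=0$. By Step 4, the $\iota$ term adds at most $M\iota\sum_q\cos^2(q/2)|\hat u(q)|^2$. The mixed term is

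$$
\sum_q\operatorname{Re}\big[\,\overline{i\hat u(q)}\,\hat v(q)\big]\left\langle\frac{2f_+\sin\varphi}{uY'}\right\rangle .
$$

The average here is Lipschitz in $q$. It vanishes at $q=\pi$, because $f_+\sin\varphi$ is odd in $k$. Its modulus is therefore at most $M|\cos(q/2)|$. Taking $\iota$ small and using Young's inequality, we recover (1) with $c$ replaced by $c/2$ and an extra term $-M\sum_jv_j^2$.

Now let $W(v,y)$ be the M–X elastic energy of one cell, with $y=u_j^2$. Equilibrium gives $W_y(0,u^2)=\Phi$. We have

$$
W(v,y)\ge W(0,u^2)+\Phi\,(y-u^2)+W_v(0,u^2)\,v-Mv^2 . \tag{13}
$$

For harmonic $V$ this is immediate. If $V''''>0$, then $W(0,\cdot)$ is strongly convex and $W_v(0,\cdot)$ is Lipschitz. The positive term of order $(y-u^2)^2$ then absorbs the mixed term of order $|v|\,|y-u^2|$, which proves (13).

Summing (13) over cells and adding the electronic bound gives

$$
\mathcal E\ge N[W(0,u^2)-G]+\frac c2\sum_j(u_j+u_{j+1})^2+(K_M-M)\sum_jv_j^2 .
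$$

For $K_M>M$ every minimizer has $v=0$, and Theorem 2 applies. ∎

Thus $\beta=0$ gives the CDW whenever the ligands hold the M–M distance firmly enough. We make no claim for soft M–M springs, for $\beta\ne0$, or for interacting electrons.

In summary, the period-four CDW is the exact ground state of the two-band MX model with fixed metal atoms at every coupling. For harmonic springs its short bond obeys the sharp law $dr_s/dd>1/3$. The anharmonicity that Refs. [1,4] inferred from a fit is therefore necessary within this model, and a constant short bond fixes its sign.

---

[1] M. Alouani, J. W. Wilkins, R. C. Albers, and J. M. Wills, Phys. Rev. Lett. **71**, 1415 (1993); arXiv:cond-mat/9308025.

[2] J. T. Gammel, A. Saxena, I. Batistić, A. R. Bishop, and S. R. Phillpot, Phys. Rev. B **45**, 6408 (1992).

[3] J. T. Gammel, Comment on Ref. [1]. We follow the account of it given in Ref. [4].

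[4] M. Alouani, J. W. Wilkins, R. C. Albers, and J. M. Wills, "Alouani *et al.* reply," arXiv preprint (August 1994).

[5] One has $\alpha^2W'(u^2)=\frac12\int_0^1[V''(d/2+wu/\alpha)+V''(d/2-wu/\alpha)]\,dw$, which is nondecreasing in $u$ when $V''$ is convex. The two fits of Ref. [4] correspond to a quadratic $V$ and to a quartic $V$ with positive leading coefficient.

[6] T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987).

[7] E. H. Lieb and B. Nachtergaele, Phys. Rev. B **51**, 4777 (1995); arXiv:cond-mat/9410100.

[8] D. Gontier, A. E. K. Kouandé, and É. Séré, arXiv:2211.09588.

[9] S. A. Brazovskii, I. E. Dzyaloshinskii, and I. M. Krichever, Sov. Phys. JETP **56**, 212 (1982); O. Cépas and P. Quémerais, SciPost Phys. **14**, 051 (2023).

[10] G. Benfatto, G. Gentile, and V. Mastropietro, arXiv:cond-mat/9803036.

[11] R. Bhatia and F. Kittaneh, SIAM J. Matrix Anal. Appl. **11**, 272 (1990).
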